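\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\bc}{\mathbf c}
\newcommand{\bb}{\mathbf b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random Graphs in Nonpositive Curvature:\\ Clustering and Navigability Characterize Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random hyperbolic graphs have heavy-tailed degrees, very short paths and high clustering, and greedy routing finds short paths in them. We ask which geometries produce these features. We answer the question for all symmetric spaces of noncompact type and all irreducible universal covers of closed nonpositively curved manifolds.

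Heavy tails and paths of length $O(\log\log n)$ appear in every one of these spaces. Clustering and navigability appear if and only if the space has rank one. In higher rank, for example in a product of two hyperbolic planes, the graph is locally a tree, greedy routing fails with high probability, and every decentralized search needs $\Omega(\sqrt{\log n})$ steps. Among symmetric spaces of noncompact type, the hyperbolic spaces are therefore the only ones with all four features. For every such symmetric space we also determine the limiting degree distribution. It is a power law, and for uniformly placed points its exponent is always $3$.
\end{abstract}

\section{Introduction}

A geometric network model gives each vertex a hidden position and joins vertices that are close. Such a model explains a feature of real networks only as far as the feature can be traced to the underlying space. This paper traces the main features of random hyperbolic graphs to their geometric causes.

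\paragraph{Features of large networks.}
Four observations recur in empirical work. Degrees have a heavy tail, typically with an exponent between $2$ and $3$. Most pairs of vertices are joined by short paths. Two neighbors of a vertex are often adjacent, which is called clustering. Finally, short paths can be found from local information, which is called navigability. Kleinberg~\cite{Kle} showed that the last property is much stronger than the second. Bogu\~n\'a, Krioukov and Claffy~\cite{BKC} linked it to clustering through simulations.

\paragraph{Random hyperbolic graphs.}
Krioukov et al.~\cite{KPKVB} proposed to sample points in a large disk of the hyperbolic plane and to join those whose distance is at most the radius of the disk. Gugelmann, Panagiotou and Peter~\cite{GPP} proved that this yields a power law and a clustering coefficient bounded away from zero. They left the diameter and greedy routing as open problems. Clustering has since been computed precisely~\cite{CF,FHMS}, and typical distances and the diameter have been determined~\cite{ABF,MS}. Bringmann et al.~\cite{BKLMM} proved that greedy routing succeeds with constant probability in $O(\log\log n)$ steps.

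\paragraph{Other geometries.}
The question raised in the introduction of~\cite{GPP} is which geometry gives rise to the observed features. The results above show that the hyperbolic plane is one answer. Real hyperbolic spaces of higher dimension behave similarly~\cite{Bud}, as do the closely related geometric inhomogeneous random graphs~\cite{BKL}. The latter lose their clustering when the dimension grows with $n$~\cite{FGKS}. In a fixed space, clustering is usually regarded as an automatic consequence of the triangle inequality; see for example~\cite{KO}. Meanwhile, products of hyperbolic spaces and matrix spaces such as $\mathrm{SL}_m(\mathbb R)/\mathrm{SO}(m)$ have been proposed as hosts for graph embeddings~\cite{Gu,Lop}. To our knowledge, the random graph of~\cite{KPKVB} has not been analyzed in these spaces, or in variable nonpositive curvature.

\paragraph{Our contribution.}
We carry out this analysis and find that the four features have two different causes. Heavy tails and short paths occur in every space we consider. Clustering and navigability occur together, and they occur exactly when the \emph{rank} of the space is one. This condition is weaker than negative curvature, since rank one spaces may contain flat planes. It is also not automatic: already the four-dimensional space $\mathbb H^2\times\mathbb H^2$ produces a graph with vanishing clustering, in which short paths exist but cannot be found.

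In rank one we show that a typical geodesic behaves as in a hyperbolic space, up to errors that are a small fraction of the relevant scale. This rests on results of Yang~\cite{Yang} and of Bestvina and Fujiwara~\cite{BF}. We then follow the greedy path through an ascent and a descent. These two phases, and the observation that vertices of low degree are likely dead ends, come from~\cite{BKLMM}.

In higher rank the main tool is an asymptotic formula for the volume of the intersection of two large balls. Its constant is the volume function of Horn's problem~\cite{CMZ}. Upper bounds for related intersections appear in~\cite{BMMP}. We combine the formula with translations orthogonal to the direction of fastest volume growth, a family of isometries that also separates higher rank from rank one in~\cite{FMW}. These translations show that the edges at a vertex are spread over many different angular scales. A short cycle needs two edges of the same scale, so short cycles are rare.

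\section{Model \& Results}

We call a Riemannian manifold $X$ \emph{admissible} if it is the universal cover of a closed manifold of nonpositive curvature, has no Euclidean factor, and is either irreducible or symmetric. Every symmetric space of noncompact type is admissible~\cite{Bor}. The \emph{rank} $k$ of $X$ is the minimum, over all geodesics, of the dimension of the space of parallel Jacobi fields. For a symmetric space it is the largest dimension of a flat, and in negative curvature it is $1$.

We use the rank rigidity theorem~\cite{Bal,BS} in the following form. If $X$ is admissible and $k\ge2$, then $X$ is symmetric. If $k=1$, then some deck transformation has an axis that bounds no flat half-plane.

Rescale the metric so that the exponential growth rate of volume is $1$. By a theorem of Knieper~\cite{Kni},
\begin{equation}\label{eq:growth}
\vol B(x,r)\asymp r^{(k-1)/2}e^{r}\qquad(x\in X,\ r\ge1).
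\end{equation}
Fix an origin $o$ and write $|x|=d(o,x)$. If $k\ge2$, let $D$ be the number of indivisible positive roots of $X$. If $k=1$, let $D=1$.

\begin{definition}[The random graph $G_{X,\alpha,C}(n)$]
Let $1/2<\alpha\le1$ and $C\in\mathbb R$, and put
\[
R=2\log n+(2D-k-1)\log\log n+C .
\]
Let $\mu$ be the probability measure on $B(o,R)$ with density proportional to $e^{(\alpha-1)|x|}$. The vertex set is a Poisson process $\cP$ with intensity $\Lambda=n\mu$. Two vertices are adjacent if their distance is at most $R$.
\end{definition}

For $\alpha=1$ the points are uniform. The second term of $R$ vanishes in rank one, and in higher rank it is what keeps the degrees of constant order. For $X=\mathbb H^2$ we recover the model of~\cite{GPP} with a Poisson number of vertices, up to $o(1)$ in total variation.

The local clustering coefficient of a vertex is the fraction of pairs of its neighbors that are adjacent, or $0$ if its degree is below $2$. We write $\bar c$ for its average over all vertices. All limits are for $n\to\infty$ with $X,\alpha,C$ fixed, and \emph{with high probability} means with probability $1-o(1)$.

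\begin{theorem}\label{thm:clustering}
Let $X$ be admissible and $1/2<\alpha\le1$.
\begin{enumerate}
\item[(a)] If $k=1$, there is $c>0$ such that $\bar c\ge c$ with high probability.
\item[(b)] If $k\ge2$, then for every fixed $m$ the fraction of vertices that lie on a cycle of length at most $m$ tends to $0$ in probability. In particular $\bar c\to0$ in probability.
\end{enumerate}
\end{theorem}

To study navigation, we add a source $s$ and a target $t$ to the vertex set, drawn independently from $\mu$. \emph{Greedy routing} starts at $s$ and moves to the neighbor closest to $t$. It fails if that neighbor is not closer to $t$ than the current vertex. More generally, a \emph{decentralized algorithm} starts at $s$ and knows the positions of $t$, of the visited vertices and of their neighbors. In each step it visits a neighbor of any vertex visited so far. It may be randomized.

\begin{theorem}\label{thm:routing}
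Let $X$ be admissible.
\begin{enumerate}
\item[(a)] If $k=1$ and $1/2<\alpha<1$, then with probability bounded away from $0$ greedy routing reaches $t$ in $O(\log\log n)$ steps.
\item[(b)] If $k\ge2$ and $1/2<\alpha\le1$, then greedy routing fails with high probability. Moreover, if $L=o(\sqrt{\log n})$, every decentralized algorithm reaches $t$ within $L$ steps with probability $o(1)$.
\end{enumerate}
\end{theorem}

The other two features are present in every rank.

\begin{theorem}\label{thm:degree}
Let $X$ be admissible and $1/2<\alpha\le1$.
\begin{enumerate}
\item[(a)] The degree of a uniformly chosen vertex is tight. There is $c>0$ such that, for every fixed $j\ge1$, with high probability at least $cj^{-2\alpha}n$ vertices have degree at least $j$.
\item[(b)] Suppose that $X$ is symmetric. Let $Y$ be the sum of an exponential variable of rate $\alpha$ and an independent Gamma variable of shape $(k-1)/2$ and rate $1$, the latter being $0$ if $k=1$. There is $c_{X,\alpha}>0$ such that the fraction of vertices of degree $j$ converges in probability to
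\[
p_j=\E\big[e^{-V}V^j/j!\big],\qquad V=c_{X,\alpha}\,e^{(Y-C)/2}.
\]
As $j\to\infty$, $p_j$ is asymptotic to a positive multiple of $j^{-2\alpha-1}$ if $\alpha<1$, and of $j^{-3}(\log j)^{(k-1)/2}$ if $\alpha=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:distance}
Let $X$ be admissible and $1/2<\alpha<1$. With probability bounded away from $0$, the vertices $s$ and $t$ are joined by a path of length $O(\log\log n)$.
\end{theorem}

For $1/2<\alpha<1$, then, rank one, nonvanishing clustering and the success of greedy routing are equivalent. The symmetric spaces with these properties are precisely the real, complex and quaternionic hyperbolic spaces and the octonionic hyperbolic plane.

We do not treat spaces with a Euclidean factor, or products with a nonsymmetric factor. For nonsymmetric spaces of rank one we prove only the lower bound on the degree tail in Theorem~\ref{thm:degree}(a). The exact rate at which $\bar c$ decays in higher rank also remains open.

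\section{Properties of the Model}

Constants implied by $\lesssim$ and $\asymp$ depend on $X,\alpha,C$ and on any subscripts. The letter $c$ denotes a positive constant that may change from line to line, and $n$ is always large. We write $x\sim y$ if $d(x,y)\le R$, and $\bar d(x)=\Lambda(B(x,R))$ for the expected degree at $x$. Expected numbers of tuples of vertices are computed by the Mecke formula~\cite{LP}.

The \emph{height} of $x$ is $h_x=(R-|x|)/2$. By~\eqref{eq:growth}, the normalizing constant of $\mu$ has order $R^{(k-1)/2}e^{\alpha R}$. Hence on $B(o,R)$
\begin{equation}\label{eq:density}
\frac{d\Lambda}{d\vol}(x)\asymp R^{1-D}e^{-R/2}e^{2(1-\alpha)h_x},
\qquad
\mu\{h_x\ge j\}\lesssim e^{-2\alpha j}.
\end{equation}
The second bound is sharp up to a constant for $0\le j\le R/4$.

Let $\sigma_x$ be the unit speed geodesic from $o$ to $x$. For $h_x\le R/4$, $0\le a\le R/2$ and $j\ge0$, define
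\[
U_x(a,j)=B\big(\sigma_x(R/2-a),\ R/2+a-2j\big).
\]

\begin{lemma}\label{lem:balls}
The set $U_x(a,j)$ increases with $a$. Each of its points $v$ satisfies $h_v\ge j$ and $d(v,x)\le|x|+2(a-j)$. In particular $v\sim x$ if $a\le h_x+j$. If the radius is at least $1$, then $\Lambda(U_x(a,j))\gtrsim R^{1-D}e^{a-2\alpha j}$.
\end{lemma}

\begin{proof}
The first three claims follow from the triangle inequality. The last follows from~\eqref{eq:growth} and~\eqref{eq:density}, since $h_v\ge j$ and $\alpha\le1$.
\end{proof}

\subsection{Spaces of Rank One}

In this subsection $k=1$. Let $(v|w)=\frac12(|v|+|w|-d(v,w))$ be the Gromov product. We call an interval $[b,b+L]$ \emph{thin for $x$} if the following holds for all $v,w\in X$: whenever two of the numbers $(v|w),(v|x),(w|x)$ are at least $b+L$, the third is at least $b$. In a Gromov hyperbolic space every sufficiently long interval is thin. In rank one, this is true for most $x$.

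\begin{lemma}\label{lem:thin}
For all $b\in\mathbb R$ and $L,r\ge0$, the set of $x\in B(o,r)$ for which $[b,b+L]$ is not thin has volume $\lesssim e^{r-cL}$.
\end{lemma}

\begin{proof}
The interval is trivially thin unless it lies in $[0,|x|]$, and we may assume that $L$ is large. Write $\sigma=\sigma_x$, and let $\sigma(p(v))$ be the point of $\sigma$ nearest to $v$. Let $L_0$ be a constant to be chosen. Say that $v$ is \emph{before} $a$ if $p(v)\le a-L_0$, and \emph{after} $a$ if $p(v)\ge a+L_0$. Call $a$ a \emph{gate} if
\[
d(v,w)\ge d(v,\sigma(a))+d(\sigma(a),w)-L_0
\]
whenever $v$ is before $a$ and $w$ is after $a$.

We first show that gates are frequent. Let $\Gamma$ be the deck group and $\Delta$ the diameter of $X/\Gamma$. Choose $\gamma\in\Gamma$ whose axis bounds no flat half-plane. This axis is contracting, that is, balls disjoint from it have projections to it of bounded diameter~\cite[Theorem 5.4]{BF}. Yang's growth-tightness theorem~\cite[Theorem C]{Yang} then gives $\varepsilon>0$ with the following property. For each $N$, call a geodesic \emph{free} if there is no $f\in\Gamma$ such that it passes within $\varepsilon$ of both $fo$ and $f\gamma^No$. Then the elements $\gamma'\in\Gamma$ for which $[o,\gamma'o]$ is free have exponential growth rate less than $1$.

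Suppose that a subsegment $\sigma'$ of $\sigma$ has its endpoints within $\varepsilon+\Delta$ of $fo$ and $f\gamma^No$. Then $\sigma'$ is contracting with a constant independent of $N$~\cite[Lemmas 3.2 and 3.8]{BF}. Fix $N$ large. By~\cite[Corollary 3.4]{BF}, a geodesic whose endpoints project to the two ends of $\sigma'$ passes within bounded distance of $\sigma'$. The length of $\sigma'$ is bounded, and distance functions are convex along $\sigma$. So for a suitable $L_0$, all parameters of $\sigma'$ are gates.

Now suppose that $[a,a+\ell]\subset[0,|x|]$ contains no gate. Choose $\gamma_1,\gamma_2\in\Gamma$ such that $\gamma_1o$ and $\gamma_1\gamma_2o$ are within $\Delta$ of $\sigma(a)$ and $\sigma(a+\ell)$. By convexity $[o,\gamma_2o]$ is free. There are $\lesssim e^a$ choices for $\gamma_1$ and $\lesssim e^{(1-c)\ell}$ choices for $\gamma_2$. Since $x\in B(\gamma_1\gamma_2o,r-a-\ell+\Delta)$, the points $x$ in question have volume $\lesssim e^{r-c\ell}$.

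Cut $[b,b+L]$ into seven equal parts, each of length at least $2L_0$. It remains to show that the interval is thin if the second, fourth and sixth parts contain gates $a_1,a_2,a_3$. The point $o$ is before each $a_i$, and $x$ is after each $a_i$. The definition of a gate and the triangle inequality give
\[
(v|w)\ge a_i-L_0\ \text{ if both are after }a_i,
\qquad
(v|w)\le a_i+L_0/2\ \text{ if $v$ is before and $w$ after }a_i .
\]
If $(v|x)\ge b+L$, then $v$ is not before $a_3$, so it is after $a_2$. If also $(w|x)\ge b+L$, then $w$ is after $a_2$ as well, and $(v|w)\ge b$. If instead $(v|w)\ge b+L$, then $w$ is not before $a_2$. So it is after $a_1$, and $(w|x)\ge b$.
\end{proof}

Put $g(v,w)=R/2-(v|w)$. This is at most $R/2$, and it plays the role of the logarithm of an angular distance. We have
\begin{equation}\label{eq:g}
d(v,w)=R+2\big(g(v,w)-h_v-h_w\big),
\end{equation}
so $v\sim w$ if and only if $g(v,w)\le h_v+h_w$.

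Fix $\eta>0$ with $1+2\eta<2\alpha$. It will be chosen in terms of $\alpha$ alone. We call $x$ \emph{$M$-regular} if $[2M,3M]$ and $[3M,4M]$ are thin for $x$ and, for all $a\ge0$ and $v,w\in X$,
\begin{equation}\label{eq:regular}
\text{if two of $g(v,w),g(v,x),g(w,x)$ are at most $a$, the third is at most $(1+\eta)a+M$.}
\end{equation}

\begin{lemma}\label{lem:regular}
Let $M\ge2$ and $0\le J\le R/4$. Then $\mu(x\text{ is not $M$-regular}\mid h_x\ge J)\lesssim e^{-cM}$. If $x$ is $M$-regular, $h_x\le R/4$ and $j\ge0$, then the following hold.
\begin{enumerate}
\item[(i)] $\mu\big((x|y)\ge3M\mid h_y\ge J\big)\lesssim e^{-M}$.
\item[(ii)] If $0\le a\le R/2$, $g(v,x)\le a$ and $(1+\eta)a+M\le h_v+j$, then $U_x(a,j)\subset B(v,R)$.
\item[(iii)] For $a\ge0$, $\Lambda\{v: g(v,x)\le a,\ j\le h_v<j+1\}\lesssim e^{2M+(1+2\eta)a-2\alpha j}$.
\item[(iv)] $\bar d(x)\lesssim e^{2M+2h_x}$.
\end{enumerate}
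\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:thin} over spherical shells shows that a given interval of length $L$ fails to be thin with conditional probability $\lesssim e^{-cL}$. Condition~\eqref{eq:regular} holds if, for every integer $i\ge0$, the interval with right endpoint $R/2-i$ and length $\eta i+M-2$ is thin. A union bound gives the first claim.

For (i), let $z=\sigma_x(3M)$. If $(x|y)\ge3M$, then $(y|z)\ge2M$, so $d(y,z)\le|y|-M$. Now sum over shells.

Let $0\le a\le R/2$ and $z=\sigma_x(R/2-a)$. Then $g(z,x)=a$ and $2h_z=R/2+a$. If $g(v,x)\le a$, then~\eqref{eq:g} and~\eqref{eq:regular} give
\[
d(v,z)\le R/2+(1+2\eta)a+2M-2h_v .
\]
This implies (ii) by the triangle inequality, and (iii) by~\eqref{eq:growth} and~\eqref{eq:density}. The case $a>R/2$ of (iii) follows from the case $a=R/2$. For (iv), sum (iii) over integers $j\ge0$ with $a=h_x+j+1$.
\end{proof}

\subsection{Symmetric Spaces}

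In this subsection $X=G/K$ is symmetric, of any rank, and $o=eK$. We recall standard facts from~\cite[Chapter IV]{Hel}; they are also collected in~\cite[Section 2]{APZ}.

Let $\fa\cong\mathbb R^k$ be a Cartan subspace with the inner product of the metric. Let $\fa^+$ be the positive chamber, $W$ the Weyl group and $\Sigma$ the set of the $D$ indivisible positive roots. Let $\rho$ be the half sum of all positive roots with multiplicities. By our normalization, $u=2\rho\in\fa^+$ is a unit vector. Two points have a vector-valued distance $H(x,y)\in\overline{\fa^+}$, which has length $d(x,y)$ and is $1$-Lipschitz in each argument. We put $H(x)=H(o,x)$, so that $x\in Ke^{H(x)}o$, and we regard functions on $\overline{\fa^+}$ as $K$-invariant functions on $X$.

After multiplying $\vol$ by a constant, its image under $x\mapsto H(x)$ has a density $\mathcal J(H)\le e^{\ip uH}$. At distance $\ell\ge1$ from the walls, $\mathcal J(H)=e^{\ip uH}(1+O(e^{-c\ell}))$.

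For real $\xi\in\fa$, the spherical function $\varphi_\xi$ is an eigenfunction of the Laplacian with eigenvalue $-|\xi|^2-|\rho|^2$, and
\begin{equation}\label{eq:phi0}
|\varphi_\xi(H)|\le\varphi_0(H)\asymp e^{-\ip\rho H}\prod_{\lambda\in\Sigma}(1+\ip\lambda H).
\end{equation}
The transform $\tilde f(\xi)=\int_Xf\varphi_\xi$ turns the convolution
\[
(f_1*f_2)(x)=\int_Xf_1(H(y))\,f_2(H(y,x))\,dy
\]
into a product. It is inverted by $f=\text{const}\cdot\int\tilde f(\xi)\,\varphi_{-\xi}\,|\bc(\xi)|^{-2}d\xi$. Here $|\bc(\xi)|^2=\bc(\xi)\bc(-\xi)$ is $W$-invariant, and
\[
\bc(\xi)=\bb(\xi)/\pi(i\xi),\qquad \pi(\xi)=\prod_{\lambda\in\Sigma}\ip\lambda\xi,\qquad \bb(0)>0 .
\]
The functions $\bb$ and $1/\bb$ are smooth, and they and their derivatives grow at most polynomially. Finally, Harish-Chandra's expansion gives, for regular $\xi$ and for $H$ at distance $\ell\ge1$ from the walls,
\begin{equation}\label{eq:HC}
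e^{\ip\rho H}\varphi_\xi(H)=\Psi_\xi(H)+O\big(|\bc(\xi)|e^{-c\ell}\big),
\qquad
\Psi_\xi(H)=\sum_{w\in W}\bc(w\xi)e^{i\ip{w\xi}H}.
\end{equation}

Let $T$ be the density of the image of Lebesgue measure on $[0,\infty)^\Sigma$ under $(t_\lambda)\mapsto\sum t_\lambda\lambda$. Up to a constant, $T(H)$ is the volume of the set of $(t_\lambda)\ge0$, indexed by the nonsimple roots in $\Sigma$, for which $H-\sum t_\lambda\lambda$ has nonnegative coordinates in the basis of simple roots. Thus $T$ is locally bounded and homogeneous of degree $D-k$. A coordinate belonging to a factor of rank at least two depends on some $t_\lambda$, so it vanishes only on a null set. Hence $T$ is continuous at every $H$ whose components in the rank one factors are nonzero. In particular it is continuous at each point appearing in
\[
\Theta(\tau)=\sum_{w_1,w_2\in W}\det(w_1w_2)\,T(w_1u+w_2u-\tau u),\qquad0<\tau<2 .
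\]

\begin{lemma}\label{lem:convolution}
Fix $0<\tau<2$ and let $r\to\infty$. Let $F_1,F_2$ be smooth functions on $\fa$, depending on $r$ and supported within distance $o(r)$ of $ru$. Suppose that they and each of their derivatives are bounded in $L^1$, uniformly in $r$. Put $f_j(H)=F_j(H)e^{-\ip\rho H}$. If $Z=H(x)=\tau ru+o(r)$, then
\[
(f_1*f_2)(x)=r^{D-k}e^{-\ip\rho Z}\Big(c_X\Theta(\tau)\int F_1\int F_2+o(1)\Big),
\]
where $c_X>0$ depends only on $X$.
\end{lemma}

Since arbitrary sequences $F_1,F_2,x$ are allowed, the estimate is uniform over families that satisfy the hypotheses uniformly.

\begin{proof}
Write $\hat F(\xi)=\int F(H)e^{i\ip\xi H}dH$ and $A_j(\xi)=\sum_w\bc(w\xi)\hat F_j(w\xi)$. By~\eqref{eq:HC},
\[
\tilde f_j(\xi)=A_j(\xi)+O(|\bc(\xi)|e^{-cr}).
\]
Up to a positive constant, $e^{\ip\rho Z}(f_1*f_2)(x)$ is the first of the two integrals
\[
I=\int\tilde f_1\tilde f_2\,e^{\ip\rho Z}\varphi_{-\xi}(Z)\,|\bc|^{-2}d\xi,
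\qquad
I'=\int A_1A_2\,\Psi_{-\xi}(Z)\,|\bc|^{-2}d\xi .
\]

We claim that $I-I'=O(e^{-cr})$. Consider the $\xi$ with $|\xi|\le e^{\varepsilon r}$ that are at distance at least $e^{-\varepsilon r}$ from all walls. There $|\bc|^{\pm1}\le e^{O(\varepsilon r)}$, so for small $\varepsilon$ this region contributes $O(e^{-cr})$ to $I-I'$. For the remaining $\xi$ it suffices to bound both integrands by $r^{O(1)}(1+|\xi|)^{-k-1}$.

For $I$, this bound follows from~\eqref{eq:phi0} after applying a high power of the Laplacian to $f_j$. Indeed, on the support of $F_j$ the radial part of the Laplacian has bounded coefficients with bounded derivatives. For $I'$, note that
\[
\pi(i\xi)A_j(\xi)=\sum_w\det(w)\,\bb(w\xi)\hat F_j(w\xi).
\]
This function vanishes on the walls, and each of its derivatives is $O_N(r^{O(1)}(1+|\xi|)^{-N})$ for every $N$, with a power of $r$ that does not depend on $N$. Division by the linear factors of $\pi$ preserves such bounds. So $A_j$ is a Schwartz function satisfying them, and the claim follows.

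By $W$-invariance, $I'=|W|\int A_1A_2\,\bc^{-1}e^{-i\ip\xi Z}d\xi$. Thus $I'$ is a positive multiple of $P(Z)$, where $P$ is the Schwartz function with $\hat P=A_1A_2/\bc$. Put $S=\prod_{\lambda\in\Sigma}(-\partial_\lambda)P$. Integrating once along each root gives
\[
P(Z)=\int S(H)\,T(H-Z)\,dH,
\]
while
\[
\hat S(\xi)=\pi(i\xi)\hat P(\xi)=\sum_{w_1,w_2}\det(w_1w_2)\,\frac{\bb(w_1\xi)\bb(w_2\xi)}{\bb(\xi)}\,\hat F_1(w_1\xi)\hat F_2(w_2\xi).
\]

Fix a large $N$. Apart from its sign, the term indexed by $w_1,w_2$ is the Fourier transform of a Euclidean convolution $Q\star F$, where
\[
\hat Q(\xi)=\frac{\bb(w_1\xi)\bb(w_2\xi)}{\bb(\xi)(1+|\xi|^2)^{N}},
\qquad
F=(1-\nabla^2)^N\big((F_1\circ w_1)\star(F_2\circ w_2)\big).
\]
The function $Q$ does not depend on $r$, has integral $\bb(0)$, and is $O((1+|H|)^{-D-k-1})$. The function $F$ is bounded in $L^1$, has integral $\int F_1\int F_2$, and is supported within $o(r)$ of $r(w_1^{-1}u+w_2^{-1}u)$. By homogeneity and continuity of $T$, and dominated convergence,
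\[
r^{k-D}\int(Q\star F)(H)\,T(H-Z)\,dH=\bb(0)\,T(w_1^{-1}u+w_2^{-1}u-\tau u)\int F_1\int F_2+o(1).
\]
Summing over $w_1,w_2$ proves the lemma.
\end{proof}

Let $H^\perp$ be the component of $H$ orthogonal to $u$, and introduce the coordinates
\[
\delta(H)=r-\ip uH,\qquad\omega(H)=H^\perp/\sqrt r .
\]
If $|H|\le r$, then $|\omega|^2\le2\delta$ and $r-|H|\le\delta$. When $\delta$ and $\omega$ are bounded, $r-|H|=\delta-|\omega|^2/2+o(1)$.

We also use Iwasawa coordinates. Let $\bar N$ be the nilpotent group of the negative roots. Every $x\in X$ is uniquely of the form $\nu_xe^{A_x}o$ with $\nu_x\in\bar N$ and $A_x\in\fa$. In these coordinates the volume element is $e^{\ip uA}d\nu\,dA$.

\begin{lemma}\label{lem:lens}
Fix $0<\tau<2$ and $1/2<\alpha\le1$. There is $\Theta_\alpha(\tau)>0$ such that, if $r\to\infty$ and $Z=H(x)=\tau ru+o(r)$, then
\[
\int_{B(o,r)\cap B(x,r)}e^{(1-\alpha)(r-|y|)}dy=\big(\Theta_\alpha(\tau)+o(1)\big)\,r^{D-1}e^{r-\ip\rho Z}.
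\]
The points $y$ with $\delta(H(y))>L$ contribute a fraction $O(e^{-cL})$ of this integral.
\end{lemma}

\begin{proof}
For $H_1,H_2$ of length $O(r)$, let $v(H_1,H_2)$ be the volume of the set of $y$ with $|H(y)-H_1|\le1$ and $|H(y,x)-H_2|\le1$. We first show that
\begin{equation}\label{eq:crude}
v(H_1,H_2)\lesssim r^{2D}e^{\ip\rho{H_1+H_2-Z}}.
\end{equation}
Let $f_j$ be the indicator of the ball of radius $3$ around $H_j$. By the Lipschitz property and $K$-invariance, $f_1*f_2\ge v(H_1,H_2)$ at all $x'$ with $|H(x')-Z|\le2$. So~\eqref{eq:phi0} gives
\[
v(H_1,H_2)\,e^{\ip\rho Z}\lesssim\int_X(f_1*f_2)\varphi_0=\tilde f_1(0)\tilde f_2(0)\lesssim r^{2D}e^{\ip\rho{H_1+H_2}},
\]
which is~\eqref{eq:crude}.

Cover $\{|H|\le r\}$ by unit balls with centers in a lattice, and write $\delta_j=\delta(H_j)$. If $\delta_1,\delta_2\le r^{1/4}$, then $H_j=ru+O(r^{5/8})$. In this case Lemma~\ref{lem:convolution}, applied to translates of a fixed bump function, improves the factor $r^{2D}$ in~\eqref{eq:crude} to $r^{D-k}$. The pair $H_1,H_2$ then contributes
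\[
\lesssim r^{D-k}e^{r-\ip\rho Z}e^{-(\alpha-1/2)\delta_1-\delta_2/2}
\]
to the integral. For all other pairs the same bound holds with $r^{2D}$ in place of $r^{D-k}$. The number of centers with $\delta\le L$ is $\lesssim r^{(k-1)/2}(L+1)^{(k+1)/2}$. Therefore the part of the integral where $\delta(H(y))$ or $\delta(H(y,x))$ exceeds $L$ is $\lesssim e^{-cL}r^{D-1}e^{r-\ip\rho Z}$.

For the remaining part, apply Lemma~\ref{lem:convolution} to functions $r^{-(k-1)/2}\chi(\delta,\omega)$. Here $\chi$ ranges over fixed smooth, compactly supported upper and lower approximations to
\[
\chi_\beta=e^{-\delta/2+(1-\beta)(\delta-|\omega|^2/2)}\,\mathbf 1\{|\omega|^2/2\le\delta\}
\]
truncated at $\delta\le L$, with $\beta=\alpha$ in the first factor and $\beta=1$ in the second. Letting $L\to\infty$ gives the asymptotic formula with $\Theta_\alpha(\tau)=c_X\Theta(\tau)\int\chi_\alpha\int\chi_1$.

It remains to prove that $\Theta(\tau)>0$. The function $T$ vanishes where $\ip uH<0$, and it is positive on positive multiples of $u$. If $\tau'$ is close to $2$, only the term $w_1=w_2=1$ of $\Theta(\tau')$ survives, so $\Theta(\tau')>0$.

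For $\tau<\tau'$, take $x=e^{\tau ru}o$ and $r'=\tau r/\tau'$. The map $\nu e^Ao\mapsto\nu e^{A+(r-r')u}o$ moves every point by $r-r'$ and multiplies volume by $e^{r-r'}$. It sends $B(o,r')\cap B(x,r')$ into $B(o,r)\cap B(x,r)$. The asymptotic formula with $\alpha=1$ now gives $\Theta(\tau)\ge(\tau/\tau')^{D-1}\Theta(\tau')>0$.
\end{proof}

From now on, $\delta(x)$ and $\omega(x)$ denote the coordinates of $H(x)$ with $r=R$.

\begin{lemma}\label{lem:expected}
If $x$ has law $\mu$, then $(\delta(x),\omega(x))$ converges in distribution to a variable with positive density on $\{|\omega|^2<2\delta\}$. The limit of $\delta(x)$ is the variable $Y$ of Theorem~\ref{thm:degree}. Uniformly over $x\in B(o,R)$ with $\delta(x)\le M$,
\[
\bar d(x)=(c_{X,\alpha}+o(1))\,e^{(\delta(x)-C)/2},
\qquad
\Lambda\{y\sim x:\delta(y)>L\}\lesssim_M e^{-cL}.
\]
\end{lemma}

\begin{proof}
On $\{|H|\le R\}$, the function $e^{-\alpha R}e^{(\alpha-1)|H|}\mathcal J(H)$ is at most $e^{-\alpha\delta}$. In the coordinates $(\delta,\omega)$ it converges to $e^{-\alpha(\delta-|\omega|^2/2)}e^{-|\omega|^2/2}$. So in the limit $\omega$ is a standard Gaussian vector in dimension $k-1$, and $\delta-|\omega|^2/2$ is an independent exponential variable of rate $\alpha$.

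The same computation shows that the normalizing constant of $\mu$ is asymptotic to a multiple of $R^{(k-1)/2}e^{\alpha R}$. Hence the ratio of the two sides of the first estimate in~\eqref{eq:density} tends to $e^{-C/2}$ times a constant depending on $X$ and $\alpha$. Now apply Lemma~\ref{lem:lens} with $\tau=1$.
\end{proof}

\subsection{Concentration}

We return to an arbitrary admissible $X$. If $x$ has law $\mu$, then $\bar d(x)$ is tight. This follows from~\eqref{eq:density} and Lemma~\ref{lem:regular}(iv) when $k=1$, and from Lemma~\ref{lem:expected} when $k\ge2$.

\begin{lemma}\label{lem:concentration}
Let $x,x'$ be independent with law $\mu$. With high probability they are not adjacent and have no common neighbor in $\cP$. If $\Phi(x,\cP)\in[0,1]$ depends only on $x$ and $\cP\cap B(x,R)$, then
\[
\frac1n\sum_{v\in\cP}\Phi(v,\cP\setminus\{v\})-\E\,\Phi(x,\cP)\to0\quad\text{in probability.}
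\]
\end{lemma}

\begin{proof}
Given $x$, the probability that $x\sim x'$ is $\bar d(x)/n$. Choose $\varepsilon>0$ with $2\alpha(1-\varepsilon)>1$, so that $\Lambda(B(o,\varepsilon R))=o(1)$. Let $|y|\ge\varepsilon R$. By comparison with the Euclidean plane, $B(o,R)\cap B(y,R)$ lies in a ball of radius $(1-\varepsilon^2/8)R$ around the midpoint of $[o,y]$. Splitting this ball at height $\varepsilon^2R/16$ and using~\eqref{eq:density} gives $\mu(B(y,R))=o(1)$, uniformly in $y$. Hence, given $x$, the expected number of common neighbors is
\[
\int_{B(x,R)}\mu(B(y,R))\,d\Lambda(y)\le o(1)\,(1+\bar d(x)).
\]
The first claim follows by tightness.

Given nonadjacent $x$ and $x'$, the covariance of $\Phi(x,\cP)$ and $\Phi(x',\cP)$ is at most twice the probability of a common neighbor. By the Mecke formula, the normalized sum therefore has mean $\E\,\Phi(x,\cP)$ and variance $o(1)$.
\end{proof}

\section{Proofs of the Main Results}

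\subsection{Short Cycles and the Clustering Coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:clustering}(a)]
For a large constant $M$, a point $x$ with law $\mu$ is $M$-regular and has $h_x\le M$ with probability at least $1/2$. Then $\bar d(x)\lesssim_M1$. The ball $U=U_x(0,0)$ lies in $B(x,R)$, has diameter at most $R$, and satisfies $\Lambda(U)\gtrsim1$. With probability $e^{-\bar d(x)}\Lambda(U)^2/2\gtrsim_M1$, the point $x$ has exactly two neighbors and both lie in $U$. Its local clustering coefficient is then $1$. Lemma~\ref{lem:concentration} completes the proof.
\end{proof}

For the rest of this subsection let $k\ge2$. Let $P$ be the minimal parabolic subgroup of the positive roots. By the Bruhat decomposition, $K\cap\bar NP$ is open and has full Haar measure in $K$. Exhaust it by increasing compact sets $K_M$, and define the set of \emph{typical} points
\[
\Omega_M=\{\kappa e^Ho:\ \kappa\in K_M,\ H\in\overline{\fa^+},\ |H|\le R,\ \delta(H)\le M\}.
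\]
On $\Omega_M$ we have $h_x\le M/2$ and $\bar d(x)\lesssim_M1$. Moreover, there is $M'$ depending only on $M$ such that
\begin{equation}\label{eq:iwasawa}
d(o,\nu_xo)\le M',\qquad|A_x-H(x)|\le M'\qquad(x\in\Omega_M).
\end{equation}
To see this, write $\kappa=\nu p$ with $\nu\in\bar N$ and $p\in P$ in compact sets. Since $e^{-H}pe^H$ stays bounded, $x=\nu e^H\nu'e^{A'}o$ with $\nu'\in\bar N$ and $A'\in\fa$ bounded. Then $\nu_x=\nu\,e^H\nu'e^{-H}$ is bounded and $A_x=H+A'$.

\begin{lemma}\label{lem:typical}
For every $m$ and $\varepsilon>0$ there is $M$ with the following property. If a point $x$ with law $\mu$ is added to $\cP$, then for large $n$, with probability at least $1-\varepsilon$, all vertices within graph distance $m$ of $x$ lie in $\Omega_M$.
\end{lemma}

\begin{proof}
For $m=0$ this follows from Lemma~\ref{lem:expected} and the $K$-invariance of $\mu$. Suppose that $M_0$ works for $m-1$ and $\varepsilon/2$. Consider paths $x=x_0,\dots,x_m$ with $x_0,\dots,x_{m-1}\in\Omega_{M_0}$ and $x_m\notin\Omega_M$. Integrating out $x_0,\dots,x_{m-2}$ shows that their expected number is
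\[
\lesssim_{M_0,m}\int_{\delta(z)\le M_0}\Lambda\big(B(z,R)\setminus\Omega_M\big)\,d\mu(z).
\]
The measure $\int_{\delta(z)\le M_0}\Lambda(B(z,R)\cap\,\cdot\,)\,d\mu(z)$ is $K$-invariant. By Lemma~\ref{lem:expected}, the last display is therefore $\lesssim_{M_0}e^{-cM}+\operatorname{Haar}(K\setminus K_M)$. This tends to $0$ as $M\to\infty$.
\end{proof}

Fix a simple root $\lambda$ and a nonzero linear functional on the root space of $-\lambda$. Extended by zero on the other root spaces, the functional vanishes on commutators. So it defines a homomorphism $\theta:\bar N\to\mathbb R$ with $\theta(e^A\nu e^{-A})=e^{-\ip\lambda A}\theta(\nu)$. We regard $\theta(x)=\theta(\nu_x)$ as an angular coordinate, and define the \emph{scale} of a pair of points as
\[
\ell(x,y)=\log|\theta(x)-\theta(y)| .
\]
It is finite for almost every pair. The next lemma is the step that fails in rank one.

\begin{lemma}\label{lem:spread}
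For every $x\in\Omega_M$ and every interval $I$ of length $L$,
\[
\Lambda\{y\in\Omega_M:\ y\sim x,\ \ell(x,y)\in I\}\lesssim_{M,L}R^{-1/2}.
\]
\end{lemma}

\begin{proof}
Call this set $E$, and write $\nu=\nu_x$ and $A=A_x$. By~\eqref{eq:iwasawa}, $A=Ru+O_M(\sqrt R)$. The vector $u$ is a positive combination of all $k\ge2$ simple roots, so it is not parallel to $\lambda$. Hence there is a unit vector $H_0\perp A$ with $\ip\lambda{H_0}\ge c$.

Consider the isometries $\gamma_a=\nu e^{aH_0}\nu^{-1}$ for $0\le a\le\sqrt R$. They satisfy
\[
\ell(x,\gamma_ay)=\ell(x,y)-a\ip\lambda{H_0}.
\]
So we can choose $\gtrsim_L\sqrt R$ values of $a$ for which the sets $\gamma_aE$ are pairwise disjoint.

All these sets fit into one intersection of two balls. The flat $\nu e^{\fa}o$ contains $\nu o$, $x$, $p=\nu e^{-A}o$ and $q=\nu e^{2A}o$, and $\gamma_a$ translates it by $aH_0$. By Pythagoras,
\[
d(p,\gamma_a\nu o)=d(q,\gamma_ax)=\sqrt{|A|^2+a^2}\le R+M'+1 .
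\]
Since $E\subset B(\nu o,R+M')\cap B(x,R)$, we get $\gamma_aE\subset B(p,r)\cap B(q,r)$ with $r=2R+2M'+1$. Also $H(p,q)=3A=\frac32ru+o(r)$, and $r-\ip\rho{3A}=R/2+O_M(1)$. By Lemma~\ref{lem:lens} with $\tau=3/2$ and $\alpha=1$, this intersection has volume $\lesssim_MR^{D-1}e^{R/2}$. Therefore $\vol E\lesssim_{M,L}R^{D-3/2}e^{R/2}$, and~\eqref{eq:density} gives the claim.
\end{proof}

\begin{lemma}\label{lem:cycles}
For each $m\ge3$, the tuples $(x_1,\dots,x_m)\in\Omega_M^m$ with $x_1\sim x_2\sim\dots\sim x_m\sim x_1$ have $\Lambda^{\otimes m}$-measure $\lesssim_{M,m}nR^{-1/2}$.
\end{lemma}

\begin{proof}
The increments of $\theta$ around the cycle sum to zero. So the two largest in absolute value are within a factor $m-1$ of each other, and two edges have scales that differ by at most $\log m$. Fix these two edges, at the cost of a factor $m^2$, and forget a third edge. A path remains, and we integrate out its vertices from the last to the first. The first vertex contributes at most $n$, and every other vertex contributes $\lesssim_M1$. The far endpoint of the later of the two fixed edges contributes only $\lesssim_{M,m}R^{-1/2}$, by Lemma~\ref{lem:spread}.
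\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clustering}(b)]
Add a point $x$ with law $\mu$, and choose $M$ as in Lemma~\ref{lem:typical}. By Lemma~\ref{lem:cycles}, $x$ lies on a cycle of length at most $m$ with probability at most $\varepsilon+O_{M,m}(R^{-1/2})$. Since $\varepsilon$ is arbitrary, the Mecke formula shows that the expected number of vertices on such cycles is $o(n)$.
\end{proof}

\subsection{Greedy Routing in Rank One}

\begin{proof}[Proof of Theorem~\ref{thm:routing}(a)]
Fix $\zeta\in(2\alpha,2)$, and then $\varepsilon\in(0,1/10)$ with $\zeta(1+3\varepsilon)\le2$ and $1+2\varepsilon<2\alpha$. Choose $\eta$ sufficiently small in terms of $\alpha,\zeta,\varepsilon$. Then choose $M$ sufficiently large, and finally $J$ sufficiently large in terms of all of these.

We condition on $h_s,h_t\ge J$, which has probability bounded away from $0$. With conditional probability at least $1/2$, the following events all occur.
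\begin{enumerate}
\item[(E1)] The points $s$ and $t$ are $M$-regular, have height at most $2J$, and satisfy $(s|t)<3M$.
\item[(E2)] For $x\in\{s,t\}$ and every integer $j$ with $J\le j\le R/(2\zeta)$, the ball $U_x(\zeta j,j)$ contains a point of $\cP$.
\item[(E3)] No $v\in\cP$ satisfies both $h_v\ge J/2$ and $g(v,t)\le(1+2\varepsilon)h_v$.
\end{enumerate}
Indeed, (E1) follows from~\eqref{eq:density} and Lemma~\ref{lem:regular}. Given (E1), Lemma~\ref{lem:balls} shows that (E2) fails with probability at most $2\sum_{j\ge J}\exp(-ce^{(\zeta-2\alpha)j})$. By Lemma~\ref{lem:regular}(iii), (E3) fails with probability
\[
\lesssim e^{2M}\sum_{j\ge J/2-1}e^{((1+2\eta)(1+2\varepsilon)-2\alpha)j}.
\]
Both bounds are small when $J$ is large.

Assume these events, and put
\[
\psi(v)=g(v,t)-h_v=\tfrac12\big(d(v,t)-|t|\big).
\]
Greedy routing moves to the neighbor that minimizes $\psi$, and $v\sim t$ if and only if $\psi(v)\le h_t$.

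\smallskip\noindent\emph{The ascent.}
Suppose that the current vertex $v$ has height $h$ with
\[
J\le h\le(1-2\varepsilon)R/4,\qquad g(v,s)\le2h .
\]
This holds for $v=s$. Let $j=\lceil(1+2\varepsilon)h\rceil$, so that $\zeta j\le2h$. By (E2) there is a vertex $w\in U_s(\zeta j,j)\subset U_s(2h,j)$. Since $2(1+\eta)h+M\le h+j$, Lemma~\ref{lem:regular}(ii) shows that $w\sim v$. Also $\psi(w)\le R/2-(1+2\varepsilon)h$.

Let $z$ be either $v$ or a neighbor of $v$ of height at most $(1+\varepsilon)h$. By~\eqref{eq:regular},
\[
g(z,s)\le(1+\eta)(2+\varepsilon)h+M\le(2+2\varepsilon)h\le R/2-4M .
\]
Thus $(z|s)\ge4M$. Since $[3M,4M]$ is thin for $s$ and $(s|t)<3M$, we get $(z|t)<4M$. Hence
\[
\psi(z)>R/2-4M-(1+\varepsilon)h\ge\psi(w).
\]
So the route moves on, to a vertex $v'$ of height $h'>(1+\varepsilon)h$. By~\eqref{eq:regular} again, $g(v',s)\le(1+\eta)(h+h')+M\le2h'$.

After $O(\log R)$ steps the route therefore reaches a vertex $v\ne s$ of height above $(1-2\varepsilon)R/4$. As $g\le R/2$, this vertex satisfies
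\begin{equation}\label{eq:zone}
\psi(v)\le(1/2+\varepsilon)\,g(v,t).
\end{equation}

\smallskip\noindent\emph{The descent.}
Suppose that the current vertex $v\in\cP$ satisfies~\eqref{eq:zone} and is not adjacent to $t$. Write $a=g(v,t)$ and $\psi=\psi(v)$. Then $a\ge\psi>J$, and~\eqref{eq:zone} gives $h_v\ge\psi/2\ge J/2$. By (E3), $\psi\ge\varepsilon a$.

Let $j=\lceil\psi+2\eta a\rceil\le\psi+3\eta a$. By~\eqref{eq:zone}, $\zeta j\le\zeta(1/2+\varepsilon+3\eta)a\le a$. So (E2) provides a vertex $w\in U_t(\zeta j,j)\subset U_t(a,j)$. Since $(1+\eta)a+M\le a+2\eta a\le h_v+j$, we have $w\sim v$. Lemma~\ref{lem:balls} gives
\[
\psi(w)\le(\zeta-1)j\le(\zeta-1)(1+3\eta/\varepsilon)\psi\le\zeta\psi/2 .
\]
So the route moves to a vertex $v'$ with $\psi(v')\le\zeta\psi/2$.

We claim that $h_{v'}\ge\psi(v')$. Otherwise
\[
g(v',t)<\zeta\psi\le\zeta(1/2+\varepsilon)a,
\qquad
g(v,v')\le h_v+h_{v'}<a-\psi+\zeta\psi/2\le\big(1-(1-\zeta/2)\varepsilon\big)a .
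\]
Both bounds are at most $(1-3\eta)a$. Then~\eqref{eq:regular} gives $a\le(1+\eta)(1-3\eta)a+M<a$, a contradiction. The claim says that $\psi(v')\le g(v',t)/2$, so $v'$ is adjacent to $t$ or again satisfies~\eqref{eq:zone}.

Each step of the descent multiplies $\psi$ by at most $\zeta/2<1$. After $O(\log R)=O(\log\log n)$ steps the route reaches a neighbor of $t$, and then $t$ itself.
\end{proof}

\subsection{Decentralized Search in Higher Rank}

\begin{proof}[Proof of Theorem~\ref{thm:routing}(b)]
Fix $\varepsilon>0$, and let $\Omega=\Omega_M$ be given by Lemma~\ref{lem:typical} with $m=2$. Put $\cP'=\cP\setminus B(t,R)$. Run the algorithm, with the same random choices and the same target position, on the graph with vertex set $\cP'\cup\{s\}$. A general algorithm runs for $L$ steps, and greedy routing runs until it stops. Let $S$ be the set of visited vertices. Given $t$, this run is independent of $\cP\cap B(t,R)$.

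If no vertex of $S$ is adjacent to $t$ or to a point of $\cP\cap B(t,R)$, then the run in the full graph is identical and does not reach $t$. By Lemma~\ref{lem:concentration}, $s$ is such a vertex with probability $o(1)$. So, apart from an event of probability $\varepsilon+o(1)$, success requires a path $t\sim y\sim w$ inside $\Omega$ with $y\in\cP$ and $w\in S\cap\cP'$.

Put $q(w)=\Lambda(B(w,R)\cap B(t,R)\cap\Omega)$. The success probability is at most
\[
\varepsilon+o(1)+\E\Big[\mathbf 1_\Omega(t)\sum_{w\in S\cap\cP'\cap\Omega}q(w)\Big].
\]
By the Mecke formula, $\E[\mathbf 1_\Omega(t)\sum_{w\in\cP'\cap\Omega}q(w)^2]$ is at most $1/n$ times the measure of the $4$-cycles in $\Omega$. This is $\lesssim_MR^{-1/2}$ by Lemma~\ref{lem:cycles}. The Cauchy--Schwarz inequality now bounds the success probability by
\begin{equation}\label{eq:search}
\varepsilon+o(1)+O_M\Big(\big(\E|S\cap\Omega|\big)^{1/2}R^{-1/4}\Big).
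\end{equation}
For a general algorithm $|S|\le L+1=o(\sqrt R)$, so~\eqref{eq:search} is $\varepsilon+o(1)$.

For greedy routing, reveal $\cP'\cap B(v,R)$ when the route arrives at $v$. If $v\in\Omega$, then given the past, with probability at least $e^{-\bar d(v)}\gtrsim_M1$ no new vertex is revealed. In that case every neighbor of $v$ is $s$ or a neighbor of an earlier vertex of the route. By the greedy rule none of these is closer to $t$ than $v$, so the route stops. Hence $\E|S\cap\Omega|\lesssim_M1$, and~\eqref{eq:search} is again $\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The Degree Sequence \& Distances}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
A point added at $x$ has a Poisson degree with mean $\bar d(x)$. For symmetric $X$, Lemma~\ref{lem:expected} shows that $\bar d(x)$ converges in distribution to $V$. Lemma~\ref{lem:concentration} then gives the convergence to $p_j$.

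The density of $Y$ at $y\to\infty$ is asymptotic to a multiple of $e^{-\alpha y}$ if $\alpha<1$, and of $y^{(k-1)/2}e^{-y}$ if $\alpha=1$. So the density of $V$ is bounded, and at $j$ it has the asymptotics claimed for $p_j$. Now $p_j$ is the expectation of this density at a Gamma variable of shape $j+1$. That variable lies within $j^{2/3}$ of $j$ except with superpolynomially small probability. This proves (b), and also (a) for $k\ge2$.

Let $k=1$. Tightness of the degree follows from that of $\bar d(x)$. If $a\le h_x\le R/4$, then $\bar d(x)\ge\Lambda(U_x(a,0))\gtrsim e^a$. For fixed $a\ge0$ these points have $\mu$-measure $\gtrsim e^{-2\alpha a}$. Taking $a=\log j+O(1)$ and applying Lemma~\ref{lem:concentration} proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
For $k=1$ this follows from Theorem~\ref{thm:routing}(a). For $k\ge2$ we climb to the center through vertices of increasing degree, as in~\cite{CL}. Fix $\zeta\in(1,1/\alpha)$, so that also $(2\alpha-1)\zeta<1$.

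For $1\le a\le2R^{1/4}$, let $S_a$ be the set of points with $a\le\delta\le a+1$ and $|\omega|\le1$. They lie in $B(o,R)$ and have height at least $(a-1)/2$. Let $x\in S_a$ with $a\le R^{1/4}$. Apply Lemma~\ref{lem:convolution} with $r=R$, $\tau=1$ and functions $R^{-(k-1)/2}\chi(\delta,\omega)$, where $\chi$ is a translate of a fixed bump function supported in $S_{\zeta a}$ and in $S_1$, respectively. Since $\Theta(1)>0$, together with~\eqref{eq:density} this gives
\[
\Lambda(B(x,R)\cap S_{\zeta a})\gtrsim e^{a/2-(\alpha-1/2)\zeta a}\ge e^{ca}.
\]

Let $J$ be a large constant. By Lemma~\ref{lem:expected}, the event $s,t\in S_J$ has probability bounded away from $0$, and we condition on it. Starting from $s$, look successively for neighbors in the disjoint sets $S_{\zeta J},S_{\zeta^2J},\dots$. This fails with probability at most $\sum_{i\ge0}\exp(-ce^{c\zeta^iJ})\le1/8$, and the same holds for $t$. So with probability at least $3/4$, both $s$ and $t$ reach height $R^{1/5}$ in $O(\log R)$ steps.

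Now let $R^{1/5}\le h_x<R/4$, and put $j=\zeta h_x$ and $a=\min\{h_x+j,R/2\}$. By Lemma~\ref{lem:balls}, all points of $U_x(a,j)$ are adjacent to $x$ and have height at least $\zeta h_x$. Our choice of $\zeta$ gives $a-2\alpha j\ge ch_x$, so $\Lambda(U_x(a,j))\ge\exp(cR^{1/5})$. By a union bound, with high probability every vertex in this range of heights has a neighbor whose height is larger by a factor $\zeta$. Thus $O(\log R)$ further steps lead from both sides into $B(o,R/2)$, where any two vertices are adjacent.
\end{proof}

\end{document}
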